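\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Om}{\Omega}
\newcommand{\te}{\theta}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{{\cal S}}
\newtheorem{theorem}{Theorem}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Wigner Functions Independent of Noncommutativity
and the Landau Problem}

\vspace{10mm}
{\bf Abstract}
\end{center}

{\small
The Wigner functions of the Landau levels are known to stay unchanged
when coordinates and momenta are made noncommutative in a suitable
ratio. We determine how far this independence extends, for arbitrary
constant commutators and any number of degrees of freedom. A Wigner
function of finite rank can survive a change $\Om_0\to\Om$ of the
commutator matrix if and only if the powers of $\Om_0^{-1}\Om$ are
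bounded. Hence, whatever the Hamiltonian, noncommutativity of
coordinates and momenta never cancels in the Wigner function of a level
of finite degeneracy. Then, for every pure state, we find all the
commutator matrices for which its Wigner function still describes a
state: they are given by one sign for each indecomposable
non--Gaussian factor and one matrix ball for the Gaussian factor.
Finally, we obtain the exact conditions for the Landau problem, with
the degeneracy of the levels included.}

\section{Introduction}

In deformation quantization a state is a function on phase space, its
Wigner function, and the commutation relations enter only through the
star product. Theories with different commutation relations can
therefore be compared directly. Noncommuting coordinates and momenta
modify the star product, and one may ask which Wigner functions, as
functions of the same variables, belong both to the ordinary theory
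and to the modified one.

The Landau problem has long served as a test case for noncommutative
quantum mechanics \cite{landau}. Dayi and Kelleyane \cite{dk} solved
its $\star$--genvalue equation with $[x,y]=i\te$ and
$[p_x,p_y]=ik\te$. They found that for $k=-m^2\omega^2/4$, where
$\omega$ is the cyclotron frequency, the Wigner functions do not
depend on $\te$. Each of their functions describes a whole infinitely
degenerate level and is not normalizable. Our purpose is to decide
when the Wigner function of an actual state has this property, without
restricting the Hamiltonian, the dimension or the constant
commutators.

The closest general results are the following. Bastos, Dias and Prata
\cite{bdp} in the plane, and Dias and Prata \cite{dp2} in all
dimensions, showed that two commutator matrices which are not equal up
to sign have different but overlapping sets of Wigner functions. For a
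given state, the question has been studied along the line of matrices
obtained by varying Planck's constant, where the admissible values
form the Narcowich--Wigner spectrum \cite{nw}. Dias and Prata
\cite{dp1} proved that this spectrum is $[-\hbar,\hbar]$ for a Gaussian
pure state and $\{\pm\hbar\}$ for any other pure state, which extends
the theorem of Hudson, Soto and Claverie \cite{hud}. We replace that
line by the space of all antisymmetric matrices. To our knowledge
neither the resulting classification nor the criterion for finite rank
has been given before.

In Section 2 we collect the properties of Wigner functions which we
need. In Section 3 we show that no ordinary Wigner function of finite
rank is a state of the noncommutative plane. In Section 4 all constant
commutators are allowed, and we find the necessary and sufficient
condition for a state of finite rank to survive (Theorem 1). It fails
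for every nonzero noncommutativity of coordinates and momenta. In
Section 5 we obtain all the commutator matrices compatible with a
given pure state (Theorem 2). No smoothness or decay of the wave
functions is assumed. In Section 6 we solve the same question for the
Landau levels (Theorem 3). For the commutators of \cite{dk}, the
functions found there turn out to be the only $\te$--independent ones.

\section{Wigner Functions}

Let $z\in\R^{2d}$ and let $\Om$ be a real antisymmetric matrix, which
may be singular. It defines the commutators and the star product
\[
[\hat z_a,\hat z_b]=i\Om_{ab},\qquad
\star_\Om=\exp\Big(\frac i2\,\overleftarrow{\partial}_a\Om_{ab}
\overrightarrow{\partial}_b\Big).
\]
We describe a function $W$ by its Fourier transform
$\chi(\xi)=\int W(z)e^{i\xi\cdot z}dz$. A continuous $\chi$ is called
{\em $\Om$--positive} if all the finite matrices
\be
\label{klm}
\chi(\xi_l-\xi_j)\,e^{\frac i2\xi_j\cdot\Om\xi_l}
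\ee
are positive semidefinite. If also $\chi(0)=1$, we call $W$, or
$\chi$, an {\em $\Om$--state}. The object of our study is
\[
\Sp(W)=\{\Om:\ W\mbox{ is an $\Om$--state}\}.
\]

For invertible $\Om$, the $\Om$--states are exactly the functions
$\chi(\xi)={\rm Tr}\,\rho\,e^{i\xi\cdot\hat z}$, where $\rho$ is a
density operator in the irreducible representation \cite{klm}. The
words {\em rank} and {\em pure} refer to this $\rho$, and
\be
\label{pur}
{\rm Tr}\,\rho^2=(2\pi)^{-d}\,|\det\Om|^{1/2}\int|\chi|^2d\xi .
\ee
The undeformed commutator matrix $\Om_0$ is always invertible. We call
linear coordinates $z=(x,p)$ {\em canonical} if $\Om_0$ takes in them
the form $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$,
so that $\hbar=1$. Under linear changes of coordinates the matrix
\[
A=\Om_0^{-1}\Om
\]
changes by a similarity.

We use four standard properties. For the first two see
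\cite{nw,bdp,dp2}. We derive the other two in the form needed here.

\medskip
(P1) An $\Om$--positive function is $(-\Om)$--positive, and its
restriction to a subspace is positive for the restriction of $\Om$.
Its product with an $\Om'$--positive function is
$(\Om+\Om')$--positive.

\medskip
(P2) The Gaussian $e^{-t|\xi|^2/4}$ is $\Om$--positive if and only if
the operator norm satisfies $\|\Om\|\le t$.

\medskip
(P3) {\em One may condition on variables which commute with all the
others.} Let $\chi(\xi,\eta)$ be $(\Om_1\oplus0)$--positive. Suppose
that its inverse Fourier transform in $\eta$ is a function
$\chi_y(\xi)$, locally integrable in $y$ and continuous in $\xi$. Then
$\chi_y$ is $\Om_1$--positive for almost all $y$, and for all $y$ if it
is continuous in $y$. Indeed, for fixed $c_j,\xi_j$ the function
\[
\eta\mapsto\sum_{j,l}\bar c_jc_l\,e^{\frac i2\xi_j\cdot\Om_1\xi_l}
\chi(\xi_l-\xi_j,\eta)
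\]
is positive definite by (\ref{klm}). It suffices to apply Bochner's
theorem to a countable dense set of choices of $c_j,\xi_j$.

\medskip
(P4) {\em A pure factor commutes with the rest.} Let
$\chi(\xi,\eta)=\chi_1(\xi)\chi_2(\eta)$ be an $\Om$--state. If the
block $\Om_{11}$ is invertible and $\chi_1$ is a pure
$\Om_{11}$--state, then $\Om_{12}=0$.

To see this, write $\chi=\langle D(\xi,\eta)\rangle$, where $D$ are the
Weyl operators of the GNS representation, and put
$L=-\Om_{11}^{-1}\Om_{12}$. If $0\le Y\le1$ commutes with the algebra
generated by the $D(\xi,0)$, then $X\mapsto\langle XY\rangle$ is a
positive functional on this algebra dominated by a pure state. Hence
$\langle XY\rangle=\langle X\rangle\langle Y\rangle$. By linearity this
holds for the whole commutant, which contains $D(L\eta,\eta)$. Thus
$\chi(\xi+L\eta,\eta)=\chi(\xi,0)\chi(L\eta,\eta)$. Setting
$\xi=-L\eta$ gives $|\chi_1(L\eta)|=1$ for small $\eta$. A nonzero real
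linear combination of canonical operators has an absolutely continuous
distribution, so $|\chi_1|<1$ away from the origin. Therefore $L=0$.

\medskip
In estimates, $c$ and $C$ denote positive constants which may depend
on the state and change from line to line.

\section{Wigner Functions of Finite Rank in Noncommutative Coordinates}

Let $d=2$ and let $\Om$ differ from $J$ only by $[x_1,x_2]=i\te$, with
$\te\neq0$. Suppose that $W$ comes from a density operator $\rho$ of
finite rank $q$ for $J$, and from some density operator $\sigma$ for
$\Om$. In the momentum representation
$\hat x_j=i\partial_j-\frac\te2\epsilon_{jl}p_l$. With $\xi=(a,s)$ and
$a\wedge p=a_1p_2-a_2p_1$, the two expressions for $\chi$ are
\[
\int\rho(p-\tfrac a2,p+\tfrac a2)\,e^{is\cdot p}dp
=\int\sigma(p-\tfrac a2,p+\tfrac a2)\,
e^{is\cdot p-\frac{i\te}2a\wedge p}dp .
\]
Hence $\sigma(p,p')=\rho(p,p')e^{-i\te p\wedge p'/2}$. Write
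$\rho=\sum_{j=1}^q|\psi_j\rangle\langle\psi_j|$ and
$\Psi=(\psi_1,\dots,\psi_q)$. In the variable
$\zeta=\frac12|\te|^{1/2}(p_1+i\,{\rm sgn}(\te)\,p_2)$ we obtain
\be
\label{ker}
\sigma(\zeta,\zeta')=e^{\zeta\bar\zeta'-\bar\zeta\zeta'}\,
\big(\Psi(\zeta),\Psi(\zeta')\big),
\ee
where scalar products $(\,,)$ are linear in the first argument. Let
$Z$ be the set of Lebesgue points of $\Psi$ at which $\Psi\ne0$. It has
positive measure. Testing $\sigma\ge0$ on combinations of indicator
functions of small discs shows that (\ref{ker}) is a positive
semidefinite kernel on $Z$.

We continue this kernel to independent values of $\zeta$ and
$\bar\zeta$. In the two--mode Fock space ${\cal F}$ take the coherent
vectors $e(\zeta,w)$, which are holomorphic in $(\zeta,w)\in\C^2$ and
satisfy
$(e(\zeta,w),e(\zeta',w'))=e^{\zeta\bar\zeta'+w\bar w'}$. Let $\Gamma$
be the parity operator of the second mode, acting on
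${\cal F}\otimes\C^q$. Then
\be
\label{form}
\big(\Gamma\,e(\zeta,w)\otimes f,\ e(\zeta',w')\otimes f'\big)
=e^{\zeta\bar\zeta'-w\bar w'}(f,f').
\ee
By (\ref{ker}), this bounded Hermitian form is nonnegative on the
closed span ${\cal M}$ of the vectors
$e(\zeta,\bar\zeta)\otimes\Psi(\zeta)$, $\zeta\in Z$.

Take any $\Phi_1,\dots,\Phi_q\in{\cal M}^\perp$ and a basis $f_j$ of
$\C^q$. The determinant of the matrix
$(e(\zeta,w)\otimes f_j,\Phi_l)$ is an entire function. It vanishes at
$(\zeta,\bar\zeta)$ for $\zeta\in Z$, since there the matrix has the
null vector $\Psi(\zeta)$. By real analyticity it vanishes on the whole
plane $w=\bar\zeta$, and hence on $\C^2$. Consequently, at each point
$(\zeta,w)$ the functionals $f\mapsto(e(\zeta,w)\otimes f,\Phi)$,
$\Phi\in{\cal M}^\perp$, span a space of dimension less than $q$ and
have a common null vector.

In particular, for every $w$ there is a unit vector $f(w)$ with
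$e(0,w)\otimes f(w)\in{\cal M}$. The Cauchy--Schwarz inequality for the
form (\ref{form}) on ${\cal M}$ reads
\[
|(f(w),f(w'))|^2\le e^{-|w-w'|^2}.
\]
The unit vectors $f(1),f(2),\dots$ of $\C^q$ then have no convergent
subsequence, which is impossible. Thus {\em no ordinary Wigner
function of finite rank is a state of the noncommutative plane.}

\section{Wigner Functions of Finite Rank in Noncommutative Phase Space}

Now let $d$ and $\Om$ be arbitrary. A real matrix $A$ for which $JA$ is
antisymmetric is symplectically similar to $M\oplus M^T$ for some real
$d\times d$ matrix $M$ \cite{skew}. Therefore there are canonical
coordinates in which the $\Om$--commutators are
\be
\label{nf}
[x_j,x_l]=[p_j,p_l]=0,\qquad [x_j,p_l]=iM_{lj}.
\ee
A linear point transformation replaces $M$ by any similar matrix.

We say that $A$ is {\em power bounded} if
$\sup_{j\ge0}\|A^j\|<\infty$. Equivalently, its eigenvalues lie in the
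closed unit disc and those on the circle have no nontrivial Jordan
blocks. In this case $M$ is similar to the direct sum of an orthogonal
matrix and a strict contraction. In suitable canonical coordinates we
then have
\be
\label{split}
J=J_=\oplus J_<,\qquad \Om=\Om_=\oplus\Om_<,\qquad
\Om_=\ \mbox{orthogonal},\qquad\|\Om_<\|<1 .
\ee
By (P2), the pure $J$--state $e^{-|\xi|^2/4}$ is an $\Om$--state.

For the converse, suppose that $A$ is not power bounded and that a
$J$--state $\rho=\sum_{j=1}^q|\psi_j\rangle\langle\psi_j|$ is also an
$\Om$--state. We shall reach a contradiction.

\paragraph{Reduction to three cases.}
By the real Jordan form we may take $M$ block upper triangular, with a
first diagonal block $M_1$ of one of the following types:
\begin{itemize}
\item[(a)] multiplication by $\lambda$ on $\R$ or on $\C$, with
$|\lambda|>1$;
\item[(b)] $\lambda(1+N)$ on $\C^2$, with $|\lambda|=1$,
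$\lambda\ne\pm1$ and $N$ complex linear;
\item[(c)] $\pm(1+N)$ on $\R^2$.
\end{itemize}
Here $N\ne0$ and $N^2=0$, and a similarity makes $\|N\|$ as small as we
wish. Split $x=(x',x'')$ and $p=(p',p'')$ accordingly. Among the
variables $x',p',p''$, the last commute with all the others in both
theories. We restrict $\chi$ to these variables and apply (P3) with
$y=p''$. In the representation $\psi_j(x',p'')$, the function $\chi_y$
corresponds to the operator
$\sum_j|\psi_j(\cdot,y)\rangle\langle\psi_j(\cdot,y)|$. It has finite
rank and is nonzero for a set of $y$ of positive measure. Hence we may
assume that $M=M_1$.

In case (c) the sign is irrelevant by (P1), and we can arrange that the
only new commutator is $[x_1,p_2]$. The canonical change
$(x_2,p_2)\to(p_2,-x_2)$ leads to the situation excluded in Section 3.

In cases (a) and (b) we put
\[
P_\pm=\tfrac12(1\pm M),\qquad c_\pm=\tfrac12(1\pm\lambda)\ne0,\qquad
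|c_+|^2+|c_-|^2=\tfrac12(1+|\lambda|^2).
\]

\paragraph{Decay of the position distribution.}
Let $\sigma=\sum_l|\phi_l\rangle\langle\phi_l|$ be the density operator
for $\Om$. We realize (\ref{nf}) by
$s\cdot\hat p=-i(M^Ts)\cdot\partial$. Comparing the two expressions for
$\chi(a,s)$, we find for every $s$ and almost every $x$
\[
\rho(x+\tfrac s2,x-\tfrac s2)
=\sigma(x+\tfrac12M^Ts,\,x-\tfrac12M^Ts).
\]
For $s=0$ this says that $\mu=\sum|\psi_j|^2$ equals
$\sum|\phi_l|^2$. The Cauchy--Schwarz inequality then gives, almost
everywhere,
\be
\label{cs}
|\rho(y,y')|^2\le\mu(Y_+)\,\mu(Y_-),\qquad
Y_\pm=P_\pm^Ty+P_\mp^Ty' .
\ee
The map $(y,y')\mapsto(Y_+,Y_-)$ has Jacobian $|\det M|\ge1$.

Finite rank supplies a bound in the opposite direction. Take the
$\psi_j$ linearly independent. Their Gram matrix over a sufficiently
large ball is positive definite, so that
\be
\label{low}
\int_{|y'|\le R_0}|\rho(y,y')|^2dy'\ge c\,\mu(y).
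\ee
Choose $0<\delta_\pm<\min(1,|c_\pm|)$ and define $\gamma$ by
$\delta_+^\gamma+\delta_-^\gamma=1$. In case (a) we can arrange
$\gamma>2$, because $|c_+|^2+|c_-|^2>1$. In case (b) we can arrange
$\gamma>1$, because $|c_+|+|c_-|>1$, and we take
$\|N\|<|c_\pm|-\delta_\pm$. For large $R$, the conditions $|y|>R$ and
$|y'|\le R_0$ imply $|Y_\pm|>\delta_\pm R$. By (\ref{cs}) and
(\ref{low}), the tail $T(R)=\int_{|y|>R}\mu$ therefore obeys
\[
T(R)\le C\,T(\delta_+R)\,T(\delta_-R).
\]
We iterate this inequality as in the proof of Fernique's theorem
\cite{fer}. The function $F=-\log(CT)$ increases to $+\infty$ and
satisfies $F(R)\ge F(\delta_+R)+F(\delta_-R)$ for large $R$. Take $R_1$
so large that this holds for $R\ge R_1$ and that $F\ge1$ on
$[R_1\min\delta_\pm,R_1]$. Induction over the ranges
$R\le R_1(\max\delta_\pm)^{-j}$ gives $F(R)\ge(R/R_1)^\gamma$ for all
$R\ge R_1$. Hence
\be
\label{lam}
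\Lambda(t)\equiv\log\int e^{t\cdot y}\mu(y)\,dy
\le C\big(1+|t|^{\gamma/(\gamma-1)}\big).
\ee
The change $(x,p)\to(p,-x)$ replaces $M$ by $M^T$, which is of the same
type. Thus (\ref{lam}) holds also for the momentum distribution.

\paragraph{Case (a).}
Nazarov's uncertainty principle \cite{naz}, applied to intervals,
states that with an absolute constant $C_0$
\[
1\le C_0e^{C_0R^2}\big[{\rm Prob}(|x|>R)+{\rm Prob}(|p|>R)\big]
\]
for all $R>0$ and all wave functions of one canonical pair. By
linearity it holds for mixed states. Let $X,X'$ be real linear
combinations of the canonical operators with $[X,X']=i\ell$, $\ell>0$.
Apply the inequality to the pair $X/\sqrt\ell$, $X'/\sqrt\ell$, use
${\rm Prob}(|X|>\sqrt\ell R)\le2e^{-\sqrt\ell R}\langle\cosh X\rangle$
and set $R=\sqrt\ell/2C_0$. The result is
\be
\label{up}
\log\langle\cosh X+\cosh X'\rangle\ge\frac{\ell}{4C_0}-\log2C_0 .
\ee
For $X=\tau x_1$ and $X'=\tau p_1$ in the state $\rho$ we have
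$\ell=\tau^2$. Since $\gamma>2$, the left side is at most $o(\tau^2)$
by (\ref{lam}). This excludes case (a).

\paragraph{Case (b).}
Here a finer estimate is needed. Multiply (\ref{cs}) by
\[
e^{t_+\cdot Y_++t_-\cdot Y_-}=e^{t\cdot y+t'\cdot y'},\qquad
t=P_+t_++P_-t_-,\quad t'=P_-t_++P_+t_-,
\]
and integrate. The unit vectors $\psi$ in the span of the $\psi_j$ have
uniformly bounded first moments, so Jensen's inequality gives
$\int|\psi|^2e^{t'\cdot y'}dy'\ge e^{-C|t'|}$. For fixed $y$ the
function $\overline{\rho(y,\cdot)}$ lies in this span and has squared
norm at least $c\mu(y)$. We obtain
\be
\label{sub}
\Lambda(P_+t_++P_-t_-)\le\Lambda(t_+)+\Lambda(t_-)+C(1+|t_+|+|t_-|).
\ee

Now $|c_+|^2+|c_-|^2=1$. Introduce the sheared dilations
\[
S_\tau=\tau(1+\kappa\log\tau\;N),\qquad
\frac1\kappa=-2\sum_\pm|c_\pm|^2\log|c_\pm|>0 .
\]
They satisfy $S_\tau S_{\tau'}=S_{\tau\tau'}$. For a given $t$ choose
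$t_\pm=(\bar c_\pm/|c_\pm|)\,S_{|c_\pm|}t$. Since
$P_\pm=c_\pm\pm\lambda N/2$ and $\bar c_+-\bar c_-=\bar\lambda$,
\[
P_+t_++P_-t_-=t+\Big(\frac12+\kappa\sum_\pm|c_\pm|^2\log|c_\pm|\Big)Nt=t .
\]
Put $h(\tau)=\max_{|a|\le1}\Lambda(S_\tau a)$. For $\tau\ge1$ we have
$\|S_\tau\|\le C\tau^{3/2}$, and (\ref{sub}) becomes
\[
h(\tau)\le h(|c_+|\tau)+h(|c_-|\tau)+C_1\tau^{3/2}.
\]
With $C_2=C_1/(|c_+|^{3/2}+|c_-|^{3/2}-1)>0$, the function
$\tilde h=h+C_2\tau^{3/2}$ obeys the same inequality without the last
term. The bound $\tilde h(\tau)\le C\tau^2$ holds on
$[\min|c_\pm|,1]$, and extends by induction to all $\tau\ge1$. Thus
$\Lambda(S_\tau a)\le C\tau^2$ for $|a|\le1$. For the momenta,
$M^T=\bar\lambda(1+N^T)$ leads to the same $\kappa$ and to the same
bound with $S_\tau^T$.

Choose unit vectors with $a'\cdot Na>0$ and let $X=(S_\tau a)\cdot x$,
$X'=(S_\tau^Ta')\cdot p$. The left side of (\ref{up}) is at most
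$C\tau^2$, whereas
\[
\ell=a'\cdot S_\tau^2a=\tau^2\,(a'\cdot a+2\kappa\log\tau\;a'\cdot Na).
\]
For large $\tau$ this is a contradiction. We have proved the following.

\begin{theorem}
There is an $\Om_0$--state of finite rank which is also an
$\Om$--state if and only if $\Om_0^{-1}\Om$ is power bounded. When
this holds, a pure Gaussian state will do.
\end{theorem}

For $\Om$ proportional to $\Om_0$, this confines the Narcowich--Wigner
spectrum of every state of finite rank to $[-\hbar,\hbar]$. The case of
main interest for us is
\be
\label{nc}
[x_j,x_l]=i\Theta_{jl},\qquad[p_j,p_l]=i\tilde\Theta_{jl},\qquad
[x_j,p_l]=i\hbar\delta_{jl},
\ee
with $\Om_0$ given by $\Theta=\tilde\Theta=0$. Here ${\rm tr}\,A=2d$. If
$A$ is power bounded, all its eigenvalues must equal $1$, and then
$A=1$. Therefore, {\em unless $\Theta=\tilde\Theta=0$, no ordinary
Wigner function of finite rank is a state of the theory (\ref{nc}).}
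This covers every bound state and every level of finite degeneracy,
for any number of spinless particles in arbitrary potentials and
magnetic fields. Finite rank cannot be dropped, since by (P2) a
sufficiently wide Gaussian is a state of both theories.

\section{Wigner Functions of Pure States in Noncommutative Phase Space}

Let $W$ be a pure $\Om_0$--state. We call it {\em decomposable} if, in
some canonical coordinates, it is a product of functions of two
complementary nonempty sets of canonical pairs. The factors are then
pure. We continue splitting as long as possible and collect the
Gaussian factors. A pure Gaussian state is a displaced vacuum in
suitable canonical coordinates, so we arrive at
\be
\label{dec}
W=\pi^{-d_0}e^{-|z_0-a|^2}\,W_1(z_1)\cdots W_r(z_r),\qquad
\Om_0=J_0\oplus J_1\oplus\dots\oplus J_r,
\ee
where $z_0\in\R^{2d_0}$ and each $W_j$ is indecomposable and not
Gaussian. Either $d_0$ or $r$ may be zero.

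Consider first a $W$ which is itself indecomposable and not Gaussian,
and let $\Om\in\Sp(W)$. By Theorem 1 we can use the coordinates
(\ref{split}). We shall show that $\Om=\pm J$.

\paragraph{The block $\Om_<$ is absent.}
Suppose that it has size $2d'>0$, and write $\chi(\xi,\eta)$ with
$\eta$ in this block. For $\|\Om_<\|<t\le1$ define
\[
\chi^t_y(\xi)=(2\pi)^{-2d'}\int\chi(\xi,\eta)\,
e^{-t|\eta|^2/4-i\eta\cdot y}d\eta .
\]
By (P1) and (P2), $\chi\,e^{-t|\eta|^2/4}$ is
$(\Om_=\oplus0)$--positive. By (P3), every $\chi_y^t$ is
$\Om_=$--positive. Fix $t<1$. Then
\be
\label{mix}
\chi^1_y=\int G(y-y')\,\chi^t_{y'}\,dy'
\ee
with a strictly positive Gaussian $G$.

If there is no block $\Om_=$, we argue as in \cite{dp1}. The number
$\chi^1_y$ is the Husimi function of the state, and by (\ref{mix}) it
has no zeros. A pure state whose Husimi function has no zeros is
Gaussian \cite{hud,dp1}, contrary to our assumption.

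Otherwise, $\chi_y^1$ describes in the $J$--theory the vector obtained
by projecting the second subsystem on the coherent state centered at
$y$. Choose $y$ for which this vector is not zero. Then
$\varphi=\chi^1_y/\chi^1_y(0)$ is a pure $J_=$--state. Since
$|\det\Om_=|=1$, formula (\ref{pur}) shows that it is pure for $\Om_=$
as well. In the $\Om_=$--theory, (\ref{mix}) thus expresses an operator
of rank one as an integral of positive operators. Almost all of them
must be multiples of it, so that
$\chi^t_{y'}=\chi^t_{y'}(0)\,\varphi$. Transforming back, we get
$\chi(\xi,\eta)=\varphi(\xi)\chi(0,\eta)$. So $W$ is decomposable,
which is again a contradiction.

\paragraph{The block $\Om_=$ equals $\pm J$.}
Now $J$ and $\Om$ are both orthogonal complex structures, and by
(\ref{pur}) $W$ is pure for both. The two theories have the same vacuum
$\pi^{-d}e^{-|z|^2}$, and hence the same Husimi function $Q$, the
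convolution of $W$ with this vacuum. In each theory
$Q=|f|^2e^{-|z|^2/2}$, where the Bargmann function $f$ is holomorphic
for the respective complex structure. On a ball where $Q>0$, the
function $\phi=\log Q+|z|^2/2$ is therefore pluriharmonic for both
structures. This means that its Hessian anticommutes with $J$ and with
$\Om$. Hence the Hessian commutes with the orthogonal matrix
$A=J^{-1}\Om$.

Let $V_\pm=\ker(A\mp1)$ and $V_0=(V_+\oplus V_-)^\perp$. These three
spaces are mutually orthogonal. They are $J$--invariant because
$JA=A^{-1}J$, so each consists of canonical pairs. The Hessian is block
diagonal with respect to them. Thus, on a small box, $Q$ is a product
of three functions, one on each space. Since $Q$ is real analytic this
holds everywhere, and then $\chi$ factorizes in the same way. As $W$ is
indecomposable, one of the three spaces is all of $\R^{2d}$.

Suppose that it is $V_0$. The third derivative $\phi'''$ is a symmetric
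trilinear form with $\phi'''(Aa,a',a'')=\phi'''(a,A^{-1}a',a'')$.
Moving the matrix once around the three arguments gives
\[
\phi'''(Aa,a',a'')=\phi'''(a,A^{-1}a',a'')
=\phi'''(a,a',Aa'')=\phi'''(A^{-1}a,a',a'').
\]
On $V_0$ the matrix $A-A^{-1}$ is invertible, so $\phi'''=0$. Then $Q$,
and with it $W$, is Gaussian, which we excluded. (This step is in the
spirit of the Darmois--Skitovich theorem, whose quantum versions
\cite{ds} concern factorization within one fixed theory.) Only
$A=\pm1$ remains, that is, $\Om=\pm J$.

\paragraph{Arbitrary pure states.}
Return to (\ref{dec}) and let $\Om\in\Sp(W)$. For $j\ge1$, (P1) shows
that $W_j$ is a state for the diagonal block $\Om_{jj}$. By what we
have just proved $\Om_{jj}=\pm J_j$, and $W_j$ is pure for this block.
By (P4), the blocks connecting $z_j$ to the other variables vanish. By
(P2), $\|\Om_{00}\|\le1$. Conversely, (P1) and (P2) show that all such
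matrices belong to $\Sp(W)$. When $\Om$ is invertible, the purity
(\ref{pur}) equals $|\det\Om_{00}|^{1/2}$. This completes the
classification.

\begin{theorem}
For any pure state, written in the form (\ref{dec}),
\[
\Sp(W)=\big\{\Om_{00}\oplus\varepsilon_1J_1\oplus\dots\oplus
\varepsilon_rJ_r:\ \ \Om_{00}^T=-\Om_{00},\ \ \|\Om_{00}\|\le1,\ \
\varepsilon_j=\pm1\big\}.
\]
For invertible $\Om\in\Sp(W)$, the state is pure exactly when
$\Om_{00}$ is orthogonal.
\end{theorem}

Thus only the Gaussian factor of a pure state can hide a continuous
deformation of the commutators. The point $\Om=0$ gives the theorem of
\cite{hud}, and the line $\Om\propto\Om_0$ gives that of \cite{dp1}.
Moreover, for an invertible matrix $S$ the function $|\det S|\,W(Sz)$
is an $\Om_0$--state exactly when $S\Om_0S^T\in\Sp(W)$. The maps which
have this property for all states at once are the symplectic and
antisymplectic ones \cite{dp2}. Theorem 2 lists the admissible maps for
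each pure state separately.

\section{Wigner Functions for the Landau Problem with Arbitrary
Noncommutativity}

We use the symmetric gauge, put $b=m\omega/2>0$, and introduce the
cyclotron and guiding center variables
\[
u=\frac{(p_x-by,\ p_y+bx)}{\sqrt{2b\hbar}},\qquad
v=\frac{(p_x+by,\ p_y-bx)}{\sqrt{2b\hbar}} .
\]
The Hamiltonian is $H=\frac12\hbar\omega|u|^2$. The most general
constant commutators contain six parameters:
\[
[u_1,u_2]=-i\alpha,\qquad[v_1,v_2]=i\beta,\qquad[u_j,v_l]=iK_{jl}.
\]
The ordinary theory has $\alpha=\beta=1$ and $K=0$. The Wigner
functions of its $n$th level are the products
\be
\label{lw}
W=w_n(u)\,g(v),\qquad w_n(u)=\frac{(-1)^n}{\pi}e^{-|u|^2}L_n(2|u|^2),
\ee
where $L_n$ is the Laguerre polynomial. For a normalizable state, $g$
is the Wigner function of any pure or mixed state of the guiding
center. Constant $g$ describes the whole level, as in \cite{dk}.

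Let $g$ be any nonzero real distribution. Left star multiplication by
$u_j$ is the operator $U_j+\frac i2(K\nabla_v)_j$, where
$U_j=u_j-\frac{i\alpha}2\epsilon_{jl}\partial_{u_l}$. The function
$w_n$ is radial and obeys $(|u|^2-\frac14\Delta)w_n=(2n+1)w_n$. Hence
\begin{align*}
\frac{2}{\hbar\omega}H\star_\Om W
={}&\big[\alpha^2(2n+1)+(1-\alpha^2)|u|^2\big]w_n\,g\\
&+i\sum_j(U_jw_n)(K\nabla g)_j-\tfrac14\,w_n\,(K\nabla)\cdot(K\nabla g).
\end{align*}
Suppose that $H\star_\Om W=EW$. The sum over $j$ is the only term odd
in $u$, so it vanishes. Its real part is $w_n\,u\cdot K\nabla g$, and
therefore $K\nabla g=0$. The last term then drops out, and the first
forces $\alpha^2=1$. These two conditions are clearly also sufficient.

Next we ask only that a normalizable $W$ of the form (\ref{lw}) be an
$\Om$--state. By (P1), $w_n$ and $g$ must be states for their diagonal
blocks. For $n\ge1$, $w_n$ is a non--Gaussian pure state of one
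canonical pair, so Theorem 2 gives $\alpha=\pm1$. Whenever
$\alpha=\pm1$, property (P4) gives $K=0$. The converse follows from
(P1). We have obtained the following.

\begin{theorem}
(i) The function (\ref{lw}) solves $H\star_\Om W=EW$ for some $E$ if
and only if $\alpha=\pm1$ and $K\nabla g=0$. The energy is then
$\hbar\omega(n+\frac12)$.

(ii) A normalizable state (\ref{lw}) with $n\ge1$, pure or mixed, is an
$\Om$--state if and only if $\alpha=\pm1$, $K=0$ and $g$ is a state for
$[v_1,v_2]=i\beta$. For $n=0$ the same criterion holds among the
matrices with $\alpha=\pm1$.
\end{theorem}

For pure $g$, Theorem 2 makes the last condition explicit:
$|\beta|\le1$ if $g$ is Gaussian and $\beta=\pm1$ otherwise. It also
completes the case $n=0$ for pure states. If $g$ is not Gaussian, the
conditions are $|\alpha|\le1$, $\beta=\pm1$, $K=0$. If $g$ is Gaussian,
$\Sp(W)$ is a six dimensional ball.

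Let us specialize to $[x,y]=i\te$ and $[p_x,p_y]=i\tilde\te$, with the
other commutators undeformed. Then
\[
\alpha=1-\frac{\tilde\te+b^2\te}{2b\hbar},\qquad
\beta=1+\frac{\tilde\te+b^2\te}{2b\hbar},\qquad
K_{jl}=\frac{\tilde\te-b^2\te}{2b\hbar}\,\epsilon_{jl}.
\]
The condition $\alpha=1$ is $\tilde\te=-m^2\omega^2\te/4$, which is the
choice made in \cite{dk}. On this line $K=-(b\te/\hbar)\epsilon$ is
invertible for $\te\ne0$. By (i), the functions with constant $g$ are
the only solutions (\ref{lw}) which survive. By (ii), no normalizable
state of any level, even one of infinite rank, remains a state.

The conditions $\alpha=\pm1$ and $K=0$ have just one nontrivial
solution in this family,
\[
\te=\frac{4\hbar}{m\omega},\qquad\tilde\te=\hbar m\omega,
\]
where $\alpha=-1$ and $\beta=3$. At this point every level does contain
normalizable states with the same Wigner function and the same energy
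in both theories. An example is $g=(3\pi)^{-1}e^{-|v|^2/3}$, by (P2).
By Theorem 1, all of them have infinite rank in the ordinary theory.

Finally, Theorem 2 gives the line of \cite{dk} a geometric meaning. For
the ground state $W=w_0(u)w_0(v)$, the set $\Sp(W)$ is the ball
$\|\Om\|\le1$ in the variables $(u,v)$. Along that line $\Om$ equals
$(1+b^2\te^2/\hbar^2)^{1/2}$ times an orthogonal matrix, so the line
touches the ball only at $\te=0$. It is tangent there to the circle of
orthogonal matrices
\[
[x,y]=\frac{i\hbar}{b}\sin\vartheta,\qquad
[p_x,p_y]=-i\hbar b\sin\vartheta,\qquad
[x,p_x]=[y,p_y]=i\hbar\cos\vartheta .
\]
On the whole circle this normalizable Wigner function remains a pure
state, although by (i) it is an eigenstate of $H$ only when
$\sin\vartheta=0$.

\begin{thebibliography}{99}

\bibitem{landau}
C. Duval and P. A. Horv\'athy, Phys. Lett. B 479 (2000) 284;
V. P. Nair and A. P. Polychronakos, Phys. Lett. B 505 (2001) 267;
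M. Rosenbaum and J. D. Vergara, hep-th/0505127;
S. Gangopadhyay, A. Saha and A. Halder, arXiv:1412.3581.

\bibitem{dk}
\"O. F. Dayi and L. T. Kelleyane, {\em Wigner functions for the Landau
problem in noncommutative spaces}, hep-th/0202062.

\bibitem{bdp}
C. Bastos, N. C. Dias and J. N. Prata, {\em Wigner measures in
noncommutative quantum mechanics}, arXiv:0907.4438.

\bibitem{dp2}
N. C. Dias and J. N. Prata, {\em Wigner functions on non-standard
symplectic vector spaces}, arXiv:1801.04044.

\bibitem{nw}
F. J. Narcowich, J. Math. Phys. 29 (1988) 2036;
T. Br\"ocker and R. F. Werner, J. Math. Phys. 36 (1995) 62;
M. de Gosson, arXiv:1706.06069;
M. Frigerio et al., {\em Unifying entanglement and nonclassicality via
the Narcowich--Wigner spectrum}, arXiv:2611.03544.

\bibitem{dp1}
N. C. Dias and J. N. Prata, {\em The Narcowich--Wigner spectrum of a
pure state}, arXiv:0812.0043, Main Theorem and Proposition 2.4.

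\bibitem{hud}
R. L. Hudson, Rep. Math. Phys. 6 (1974) 249;
F. Soto and P. Claverie, J. Math. Phys. 24 (1983) 97.

\bibitem{klm}
D. Kastler, Commun. Math. Phys. 1 (1965) 14;
G. Loupias and S. Miracle-Sole, Commun. Math. Phys. 2 (1966) 31.

\bibitem{skew}
H. Fa{\ss}bender, D. S. Mackey, N. Mackey and H. Xu, Linear Algebra
Appl. 287 (1999) 125;
W. C. Waterhouse, Linear Algebra Appl. 396 (2005) 385.

\bibitem{fer}
X. Fernique, C. R. Acad. Sci. Paris A 270 (1970) 1698.

\bibitem{naz}
F. L. Nazarov, St. Petersburg Math. J. 5 (1994) 663.

\bibitem{ds}
J. Cuesta, J. Math. Phys. 61 (2020) 022201;
X. Zhao and Q. Zhuang, arXiv:2607.27534.

\end{thebibliography}

\end{document}
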